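\documentclass[runningheads]{llncs}

\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\RNE}{\operatorname{\mathsf{RNE}}}
\newcommand{\ulp}{\operatorname{\mathsf{ulp}}}
\newcommand{\ufp}{\operatorname{\mathsf{ufp}}}
\newcommand{\lsb}{\operatorname{\mathsf{lsb}}}
\newcommand{\TwoSum}{\operatorname{\mathsf{TwoSum}}}
\newcommand{\FastTwoSum}{\operatorname{\mathsf{FastTwoSum}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gate}[3]{\draw (#1,#2) circle (0.25); \draw (#1,#3) circle (0.25);
  \draw (#1,#2+0.25) -- (#1,#3-0.25);}
\newcommand{\drop}[2]{\draw (#1-0.25,#2-0.25) rectangle (#1+0.25,#2+0.25);
  \draw (#1-0.25,#2-0.25) -- (#1+0.25,#2+0.25);
  \draw (#1-0.25,#2+0.25) -- (#1+0.25,#2-0.25);}

\title{Optimal Floating-Point Accumulation Networks}
\author{Claude}
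\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Floating-point accumulation networks (FPANs) add multiword numbers using a fixed sequence of $\TwoSum$ gates.
Zhang and Aiken proved that their six-gate FPAN \textsf{madd} performs double-double addition with relative error at most about $2u^2$, where $u$ is the unit roundoff.
In this paper, we determine the best accuracy that any FPAN can reach.
For the addition of $n$-term expansions, the optimal worst-case relative error is exactly $u^n/(1+u^n)$.
We attain it for every $n \ge 2$ with $O(n^2)$ gates, and for $n=2$ with seven gates and depth five.
This size and depth are both minimal: with six gates or depth four, the best possible error is $\frac32u^2+O(u^3)$, which we show is the true worst case of \textsf{madd}.
We also give a branch-free sequence of additions, not an FPAN, whose error $\frac12u^2+O(u^3)$ meets the limit of the double-double format itself.
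\end{abstract}

\section{Introduction} \label{sec:Introduction}

When machine precision is not enough, a number can be stored as an unevaluated sum of several floating-point words~\cite{Dekker1971,Priest1991}. The most common choice is two words, known as double-double arithmetic. Addition is the central operation on such numbers, and its fastest implementations contain no branches. They pass the input words through a fixed arrangement of $\TwoSum$ operations and drop the smallest results. Zhang and Aiken~\cite{ZhangAiken2025} named these algorithms \textit{floating-point accumulation networks} (FPANs).

The accuracy of double-double addition has been revised several times. Let $u=2^{-p}$ be the unit roundoff in precision $p$. The \textsf{ddadd} network of Li et al.~\cite{XBLAS} has worst-case relative error $3u^2+O(u^3)$, as shown by Joldes, Muller, and Popescu~\cite{Joldes2017} and by Muller and Rideau~\cite{Muller2022}. Zhang and Aiken found a network of the same size, \textsf{madd} (Figure~\ref{fig:networks}), and used an SMT solver to prove the bound $(1+2u)\,2u^2$ in five standard formats~\cite[Theorem~2]{ZhangAiken2025}. They also exhibited an input with error close to $1.5u^2$. The constant $2$ is still the one quoted in current work~\cite{Stloukal2026}, and we know of no smaller bound for an FPAN.

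\begin{figure}[t]
    \begin{minipage}{0.47\textwidth}
        \centering
        \begin{tikzpicture}[scale=0.47]
            \draw (0,4) node [anchor=east] {$x_0$} -- (9,4) node [anchor=west] {$z_0$};
            \draw (0,3) node [anchor=east] {$y_0$} -- (9,3) node [anchor=west] {$z_1$};
            \draw (0,2) node [anchor=east] {$x_1$} -- (6.75,2);
            \draw (0,1) node [anchor=east] {$y_1$} -- (4.75,1);
            \gate{1}{4}{3} \gate{1}{2}{1} \gate{3}{4}{2} \gate{4}{3}{1}
            \drop{5}{1} \gate{6}{3}{2} \drop{7}{2} \gate{8}{4}{3}
        \end{tikzpicture}
    \end{minipage}\hfill\vline\hfill\begin{minipage}{0.51\textwidth}
        \centering
        \begin{tikzpicture}[scale=0.47]
            \draw (0,4) node [anchor=east] {$x_0$} -- (10,4) node [anchor=west] {$z_0$};
            \draw (0,3) node [anchor=east] {$y_0$} -- (10,3) node [anchor=west] {$z_1$};
            \draw (0,2) node [anchor=east] {$x_1$} -- (7.75,2);
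            \draw (0,1) node [anchor=east] {$y_1$} -- (5.75,1);
            \gate{1}{4}{3} \gate{1}{2}{1} \gate{3}{3}{2} \gate{5}{4}{3}
            \gate{5}{2}{1} \drop{6}{1} \gate{7}{3}{2} \drop{8}{2} \gate{9}{4}{3}
        \end{tikzpicture}
    \end{minipage}
    \caption{Zhang and Aiken's \textsf{madd} (left) and the optimal network \textsf{oadd} (right). Each vertical gate is a $\TwoSum$ that puts the rounded sum on its upper wire and the rounding error on its lower wire. Crossed boxes mark discarded values.}
    \label{fig:networks}
\end{figure}

These results leave open how accurate an FPAN can be, and how many gates that accuracy costs. Automatic verification examines one network at a time, and the method of~\cite{ZhangAiken2025} resolves error constants only to a power of two. We answer both questions for two words, and the first for any number of words, by direct arguments that are uniform in the precision.

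The obstacle to accuracy turns out to be simple. No $\TwoSum$ gate changes any two of the numbers $1,u,u^2,\dots$, so on these inputs a network can only choose which ones to drop. Most of our work goes into showing that no other input has to be worse.

This paper makes the following contributions:
\begin{enumerate}
    \item We prove that the seven-gate network \textsf{oadd} has worst-case relative error exactly $u^2/(1+u^2)$, and that no FPAN of any size does better (Theorem~\ref{thm:oadd}).
    \item We lower the bound for \textsf{madd} to the sharp value $\frac32u^2+O(u^3)$ (Theorem~\ref{thm:madd}). We prove that improving this constant requires seven gates and depth five (Theorem~\ref{thm:minimal}).
    \item We construct an FPAN with $2(m-1)^2$ gates that normalizes any $m$ floating-point numbers without error (Theorem~\ref{thm:normalize}). It yields $n$-term addition with the optimal error $u^n/(1+u^n)$ for every $n\ge2$ (Theorem~\ref{thm:nterm}).
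    \item We give a branch-free algorithm outside the FPAN model with error $\frac12u^2+O(u^3)$. No method that returns two words has a smaller leading constant (Theorem~\ref{thm:xadd}).
\end{enumerate}

\section{Background} \label{sec:Background}

\subsection{Floating-Point Numbers}

Fix a precision $p\ge2$, let $u\coloneqq2^{-p}$, and let $\F\coloneqq\{M2^e : M,e\in\Z,\ |M|<2^p\}$. For real $t\ne0$, let $\ufp(t)$ be the largest power of two not exceeding $|t|$, and put $\ulp(t)\coloneqq2u\ufp(t)$. For nonzero $a\in\F$, let $\lsb(a)$ be the largest power of two $g$ with $a\in g\Z$, and set $\lsb(0)\coloneqq\infty$. A nonzero $a\in\F$ is \textit{even} if $\lsb(a)\ge2\ulp(a)$. In particular, powers of two are even.

\subsection{Rounding and Error-Free Transformations}

We write $\RNE$ for rounding to the nearest element of $\F$ with ties to even, and $\oplus,\ominus$ for rounded addition and subtraction. Rounding is monotone, and it commutes with negation and with scaling by powers of two. The M{\o}ller--Knuth algorithm~\cite{Knuth1969} uses six operations to compute
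\[
    \TwoSum(a,b)\coloneqq\bigl(a\oplus b,\ (a+b)-(a\oplus b)\bigr)\in\F^2 .
\]
We say that $a$ \textit{dominates} $b$, written $a\succ b$, if $a\oplus b=a$. The following standard facts are used throughout, often without comment.
\begin{description}
    \item[(F1)] If $|t|\le2^k$, then $|t-\RNE(t)|\le u2^{k-1}$.
    \item[(F2)] Let $g$ be a power of two and $t\in g\Z$. Then $\RNE(t)\in g\Z$, and $t\in\F$ if $|t|\le g/u$. Hence, if both inputs of $\TwoSum$ lie in $g\Z$, so do both outputs.
    \item[(F3)] The pair $(s,e)=\TwoSum(a,b)$ depends only on $a+b$. It satisfies $s\succ e$ and $|e|\le\min(|a|,|b|)$.
    \item[(F4)] Let $a,b\in\F$ be nonzero. The \textit{half-gap} $h$ of $a$ in the direction of $b$ is half the distance from $a$ to the next element of $\F$ in that direction. It equals $u\ufp(a)$, unless $|a|$ is a power of two and $ab<0$, when it equals $\frac12u\ufp(a)$. We have $a\succ b$ if and only if $|b|<h$, or $|b|=h$ and $a$ is even. So $a\succ b$ implies $|b|\le u\ufp(a)$ and $2|b|<\lsb(a)$.
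    \item[(F5)] If $b=0$ or $a\in\ulp(b)\Z$, and in particular if $|a|\ge|b|$, then the three operations $s\coloneqq a\oplus b$, $e\coloneqq b\ominus(s\ominus a)$ compute $\TwoSum(a,b)$~\cite{Rump2008}. This shortcut is called $\FastTwoSum$.
\end{description}

The set $\F$ has no exponent limits. By (F2), a sequence of additions never leaves the multiples of the smallest subnormal number of an IEEE format. Our upper bounds therefore hold for all finite IEEE inputs, subnormal or not, provided that nothing overflows. Our lower bounds hold in any format that can accommodate a scaled copy of the computation used to prove them.

\subsection{Floating-Point Expansions}

An \textit{expansion} is a sequence $(e_1,\dots,e_m)$ in $\F$ that stands for the exact sum of its terms. It is \textit{normalized} if $e_i\succ e_{i+1}$ for all $i<m$. For two terms, this is the usual condition on a double-double number, and it is the hypothesis used in~\cite{Joldes2017,ZhangAiken2025}.

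Following Shewchuk~\cite{Shewchuk1997}, an expansion is \textit{nonadjacent} if $2|e_j|<\lsb(e_i)$ whenever $i<j$. Zeros may occur anywhere in a nonadjacent expansion. By (F4), normalized expansions are nonadjacent.

\begin{lemma} \label{lem:tail}
    If $(e_1,\dots,e_m)$ is nonadjacent, then $|e_{i+1}+\dots+e_m|<\frac12\lsb(e_i)$ for each $i$. In particular, if $e_i\ne0$, then $e_i+\dots+e_m$ has the sign of $e_i$.
\end{lemma}
\begin{proof}
    Delete the zeros and use downward induction on $i$. Both $|e_{i+1}|$ and the larger number $\frac12\lsb(e_i)$ are multiples of $\lsb(e_{i+1})$, so they differ by at least $\lsb(e_{i+1})$. The later terms contribute less than $\frac12\lsb(e_{i+1})$. \qed
\end{proof}

\section{Floating-Point Accumulation Networks} \label{sec:FPANs}

We use the model of Zhang and Aiken~\cite{ZhangAiken2025}.

\begin{definition}
    An \textbf{FPAN} has one wire for each input and applies a fixed sequence of \textbf{gates}. A gate replaces the values on two wires by their $\TwoSum$. Afterwards, a fixed list of wires is returned and the others are discarded. The \textbf{size} is the number of gates. The \textbf{depth} is the least number of layers of wire-disjoint gates into which they can be arranged, keeping their order on each wire.
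\end{definition}

Either wire of a gate may be designated to receive the rounded sum. A plain addition $a\oplus b$ counts as a gate whose second output is discarded.

\begin{definition}
    An \textbf{$n$-term adder} is an FPAN that maps any two normalized expansions $x=(x_0,\dots,x_{n-1})$ and $y=(y_0,\dots,y_{n-1})$ to a normalized expansion $z=(z_0,\dots,z_{n-1})$. Let $S$ be the exact sum of the inputs. The \textbf{worst-case error} is the least $\varepsilon$ such that $|S-\sum_i z_i|\le\varepsilon|S|$ for all such inputs.
\end{definition}

Figure~\ref{fig:code} names the intermediate values in \textsf{madd} and \textsf{oadd}. Both networks end in a $\TwoSum$, so both are two-term adders. The first five gates of \textsf{oadd} also open an algorithm of Graillat, Muller, and Ogita~\cite[Algorithm~9]{GMO2026}, which continues with conditional tests and returns a single word.

\begin{figure}[t]
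    \centering
    \begin{minipage}[t]{0.48\textwidth}
        \vspace{0pt}
        \begin{algorithm}[H]
            \caption{\textsf{madd}~\cite{ZhangAiken2025}}
            $(s_0,s_1)\coloneqq\TwoSum(x_0,y_0)$ \\
            $(t_0,t_1)\coloneqq\TwoSum(x_1,y_1)$ \\
            $(a_0,a_1)\coloneqq\TwoSum(s_0,t_0)$ \\
            $b\coloneqq s_1\oplus t_1$ \\
            $c\coloneqq a_1\oplus b$ \\
            $(z_0,z_1)\coloneqq\TwoSum(a_0,c)$
        \end{algorithm}
    \end{minipage}\hfill
    \begin{minipage}[t]{0.48\textwidth}
        \vspace{0pt}
        \begin{algorithm}[H]
            \caption{\textsf{oadd}}
            $(s_0,s_1)\coloneqq\TwoSum(x_0,y_0)$ \\
            $(t_0,t_1)\coloneqq\TwoSum(x_1,y_1)$ \\
            $(v_0,v_1)\coloneqq\TwoSum(s_1,t_0)$ \\
            $(a_0,a_1)\coloneqq\TwoSum(s_0,v_0)$ \\
            $w\coloneqq v_1\oplus t_1$ \\
            $c\coloneqq a_1\oplus w$ \\
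            $(z_0,z_1)\coloneqq\TwoSum(a_0,c)$
        \end{algorithm}
    \end{minipage}
    \caption{The networks of Figure~\ref{fig:networks} as straight-line programs.}
    \label{fig:code}
\end{figure}

One input limits the accuracy of all networks at once.

\begin{proposition} \label{prop:barrier}
    Every $n$-term adder has worst-case error at least $u^n/(1+u^n)$.
\end{proposition}
\begin{proof}
    Take $x=(1,u,\dots,u^{n-1})$ and $y=(u^n,\dots,u^{2n-1})$. Since $u^i\succ u^j$ for $i<j$, these expansions are normalized, and every gate merely permutes the $2n$ values. The $n$ discarded values sum to at least $u^nP$, where $P=1+u+\dots+u^{n-1}$. The exact sum is $(1+u^n)P$. \qed
\end{proof}

The proof does not need the output to be normalized, and extra wires initialized to zero would not affect it. Conversely, this input is the worst case for truncating a normalized expansion.

\begin{proposition} \label{prop:truncate}
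    Let $n\ge2$, and let $(z_0,\dots,z_{2n-1})$ be normalized with sum $S$. Then $R\coloneqq z_n+\dots+z_{2n-1}$ satisfies $|R|\le\frac{u^n}{1+u^n}|S|$.
\end{proposition}
\begin{proof}
    We may assume $1\le z_0<2$. Let $P$ be as above and $R^*\coloneqq u^nP$. We must show that $|R|/S\le R^*/(P+R^*)$. By (F4), $|z_{j+1}|\le u\ufp(z_j)$ whenever $z_j\ne0$. Hence $|z_j|\le u^j$ for $j\ge1$, and $|R|\le R^*$. Note also that $P+R^*<1/(1-u)$.

    If $|z_n|\le\frac12u^n$, then $|R|\le\frac12R^*$, while $S\ge1-\frac{u}{1-u}\ge\frac{1}{2(1-u)}>\frac12(P+R^*)$.

    Otherwise, $|z_j|=u^j$ for $1\le j<n$, since a smaller value would force $|z_n|\le\frac12u^n$. For the same reason, $z_1,\dots,z_n$ all have one sign, because the half-gap of a power of two toward zero is halved. By Lemma~\ref{lem:tail}, $R$ has this sign too. If it is positive, then $S\ge P+R$, and $R/(P+R)\le R^*/(P+R^*)$. If it is negative, then $z_0\succ-u$, so $z_0$ is even and different from $1$. In that case $S\ge1+4u-\frac{u}{1-u}\ge\frac1{1-u}>P+R^*$. \qed
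\end{proof}

\section{Normalization} \label{sec:Normalization}

By Proposition~\ref{prop:truncate}, an optimal adder can be obtained from an FPAN that discards nothing and returns a normalized expansion on every input. We call such an FPAN \textit{normalizing}.

\begin{theorem} \label{thm:normalize}
    For every $m\ge2$, there is an FPAN on $m$ wires, of size $2(m-1)^2$ and depth less than $11m$, that is normalizing in every precision $p\ge2$. Every normalizing FPAN on $m$ wires has size at least $\log_2(m!)$ and depth at least $m-1$.
\end{theorem}

Number the wires $1,\dots,m$ from the top. Let $G_i$ denote the gate on wires $i$ and $i+1$ that puts the rounded sum on wire $i$. The network has two stages.

\subsection{Separating the Terms}

The first stage is Shewchuk's \textsc{Grow-Expansion}~\cite[Theorem~10]{Shewchuk1997}. We include his argument in our notation.

\begin{lemma}[Shewchuk] \label{lem:grow}
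    Suppose wires $1,\dots,j$ carry a nonadjacent expansion. After the gates $G_j,G_{j-1},\dots,G_1$, wires $1,\dots,j+1$ carry a nonadjacent expansion.
\end{lemma}
\begin{proof}
    Call the initial values $e_1,\dots,e_j,Q_{j+1}$. Gate $G_i$ computes $(Q_i,e'_{i+1})\coloneqq\TwoSum(e_i,Q_{i+1})$, and finally $e'_1\coloneqq Q_1$. By (F3) and (F4), $2|e'_{i+1}|<\lsb(Q_i)$, and $2|e'_{i+1}|\le2|e_i|<\lsb(e_l)$ for $l<i$. The outputs $e'_1,\dots,e'_i$ are computed from $Q_i,e_1,\dots,e_{i-1}$ alone. By (F2), each of them has $\lsb$ greater than $2|e'_{i+1}|$. \qed
\end{proof}

\subsection{Inserting a Leading Term}

A nonadjacent expansion may have many zeros and many terms with only a few significant bits. We compress it from the bottom, placing one new term at a time on top of a tail that is already normalized. The difficulty is that a gate may break a tie in a direction that the next term contradicts. We therefore look one term ahead and round again.

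Define networks $I_k$ on $k+1$ wires as follows. The network $I_1$ is the gate $G_1$. For $k\ge2$, the network $I_k$ applies $G_1,G_2,G_1$ and then applies $I_{k-1}$ to wires $2,\dots,k+1$. Thus $I_k$ has $3k-2$ gates. We call the top output its \textit{head}.

\begin{lemma} \label{lem:insert}
    Let $(f_1,\dots,f_k)$ be normalized, and let $q\in\F$ satisfy $|f_1+\dots+f_k|<\frac12\lsb(q)$. Then $I_k$ maps $(q,f_1,\dots,f_k)$ to a normalized expansion whose head $z'$ has the following properties:
    \begin{enumerate}
        \item[(a)] $z'$ is an element of $\F$ nearest to $q+f_1$;
        \item[(b)] if $z'\ne q\oplus f_1$, then $|q+f_1-z'|<|f_1|$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    We use induction on $k$. The cases $k=1$ and $f_1=0$ are immediate, so let $k\ge2$ and $f_1\ne0$. Put $\gamma\coloneqq\lsb(f_1)$. By Lemma~\ref{lem:tail},
    \begin{equation} \label{eq:gamma}
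        |f_2|<\gamma/2 \qquad\text{and}\qquad |f_2+\dots+f_k|<\gamma/2 .
    \end{equation}
    If $q\ne0$ and $g\coloneqq\lsb(q)$, then $|f_1|\le g/2$. Indeed, a multiple of $\gamma$ exceeding $g/2$ exceeds it by at least $\gamma/2$, so \eqref{eq:gamma} would otherwise give $|f_1+\dots+f_k|>g/2$. Hence $q\in\gamma\Z$ in all cases.

    The first three gates compute
    \[
        (z,r)\coloneqq\TwoSum(q,f_1),\qquad y\coloneqq r\oplus f_2,\qquad z'\coloneqq z\oplus y ,
    \]
    where $z,r\in\gamma\Z$. Wires $2$ and $3$ then have sum $r'+f_2$, where $r'\coloneqq r+z-z'$. We will see that $r'=\pm r$. The next gate acts on wires $2$ and $3$ and depends only on their sum, so the rest of the network behaves exactly like $I_{k-1}$ on $(r',f_2,\dots,f_k)$. By \eqref{eq:gamma}, the induction hypothesis applies to this input. It gives a normalized expansion with some head $y'$, where $y'$ is nearest to $r'+f_2$, and
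    \begin{equation} \label{eq:head}
        y'\ne r'\oplus f_2 \quad\Longrightarrow\quad |r'+f_2-y'|<|f_2| .
    \end{equation}
    It remains to determine $z'$ and to show $z'\succ y'$. In Cases 1--4 we show that $z\succ y$, so that $z'=z$ and $r'=r$, and (a) and (b) are immediate. We then show $z\succ y'$.

    \smallskip\noindent\textit{Case 1: $r=0$.} Here $y=f_2$, and $y'=f_2$ once $r'=0$ is known. So it suffices to prove $z\succ f_2$. This is clear if $q=0$ or $f_2=0$. Otherwise $z=q+f_1$ satisfies $|z|\ge g-|f_1|\ge|f_1|$, and there are three possibilities.
    \begin{itemize}
        \item If $\ufp(z)>\ufp(f_1)$, then both half-gaps of $z$ are at least $u\ufp(f_1)\ge|f_2|$. Equality is possible only if $|z|$ is a power of two, and then $z$ is even.
        \item If $\ufp(z)=\ufp(f_1)$ and $|z|$ is not a power of two, then both half-gaps of $z$ equal $u\ufp(f_1)$. If $|f_2|$ reaches this value, then $f_1$ is even, and so is $z\in\gamma\Z$.
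        \item If $|z|=\ufp(f_1)$, then $|z|=|f_1|=g/2$ and $z=-f_1$. Since $|f_1+\dots+f_k|<g/2$, Lemma~\ref{lem:tail} shows that $f_2$ has the sign opposite to $f_1$. So $f_2$ has the sign of the even number $z$, and $|f_2|\le u|z|$.
    \end{itemize}
    In each case (F4) gives $z\succ f_2$.

    \smallskip
    In the remaining cases, negate all inputs if necessary so that $r>0$. Let $h$ be the upward half-gap of $z$. Then $\gamma\le r\le h$.

    \smallskip\noindent\textit{Case 2: $r<h$ and $|f_1|<h$.} The only element of $\F$ at distance less than $h$ from $z+r$ is $z$. Hence $q=z$ and $r=f_1$, so $y=f_1$ and $z\succ y$. No element of $\F$ is closer to $f_1+f_2$ than $f_1$ is, so \eqref{eq:head} gives $y'=y$.

    \smallskip\noindent\textit{Case 3: $r<h\le|f_1|$.} Now $\gamma\ge\ulp(f_1)\ge2uh$ and $r\le h-\gamma$. By \eqref{eq:gamma}, $0<r+f_2<h-uh$. As $h-uh\in\F$, every nearest element lies in $(0,h)$ and is dominated by $z$.

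    \smallskip\noindent\textit{Case 4: $r=h$ and $f_2\le uh$.} Here $z$ is even and $0<r+f_2\le h+uh$. So $0<y\le h$ and $z\succ y$. We could have $y'>h$ only if $f_2=uh$ and $y'=h+2uh$, which \eqref{eq:head} excludes. Thus $0<y'\le h$ and $z\succ y'$.

    \smallskip\noindent\textit{Case 5: $r=h$ and $f_2>uh$.} By \eqref{eq:gamma}, $f_2<h/2$. So $h<y\le\frac32h$, which gives $z'=z+2h$ and $r'=-h$. This is the other resolution of the tie, so (a) holds. Since $uh<f_2\le u|f_1|$, we have $h<|f_1|$, which is (b). Finally, $r'+f_2$ lies between $-h+uh$ and $-h/2$, and both of these belong to $\F$. Hence $-h<y'<0$ and $z'\succ y'$. \qed
\end{proof}

\subsection{Size and Depth}

\begin{proof}[of Theorem~\ref{thm:normalize}]
    First apply Lemma~\ref{lem:grow} for $j=1,\dots,m-1$, obtaining a nonadjacent expansion $(e_1,\dots,e_m)$. Then, for $j=m-1,\dots,1$, apply $I_{m-j}$ to wires $j,\dots,m$. When pass $j$ begins, wire $j$ still carries $e_j$, and the wires below it carry a normalized expansion of $e_{j+1}+\dots+e_m$. Lemma~\ref{lem:tail} supplies the hypothesis of Lemma~\ref{lem:insert}, so the final output is normalized. The size is $\sum_{k=1}^{m-1}\bigl(k+(3k-2)\bigr)=2(m-1)^2$.

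    In the first stage, gate $G_i$ of pass $j$ can be placed in layer $2j-i$, for a depth of $2m-3$. In the second stage, pass $j$ consists of blocks $i=j,\dots,m-1$. Block $i$ has at most three gates and uses only wires $i,i+1,i+2$. Give it the time slot $i-3j$. A block $i'$ of an earlier pass $j'>j$ can share a wire with it only if $i'\le i+2$, and then $i'-3j'<i-3j$. So the schedule is valid. It has $3m-5$ slots, and the total depth is at most $11m-18$.

    On permutations of $(1,u,\dots,u^{m-1})$, every gate acts as a comparator, and a normalized output is sorted. The counting bound for sorting~\cite{Knuth1973} gives size at least $\log_2(m!)$.

    For the depth, take the inputs $1,u,\dots,u^{m-2},2u^{m-1}$. We claim that after $t\le m-2$ layers, with $k=m-2-t$, the values $1,\dots,u^k$ are still present and all others have magnitude at most $2u^{k+1}$. This holds for $t=0$. If it holds for $t$ and $k\ge1$, then each $u^i$ with $i<k$ dominates every value of smaller magnitude, so it survives the next layer. A gate on two of the remaining values returns magnitudes at most $2u^k$. This proves the claim. After at most $m-2$ layers, the largest value is therefore still $1$. But a normalized expansion beginning with $1$ has sum at most $1+u+\dots+u^{m-1}$, which is less than the sum of our inputs. \qed
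\end{proof}

\section{Error Analysis} \label{sec:Analysis}

For two terms, far fewer gates suffice than Theorem~\ref{thm:normalize} provides. In this section, $p\ge5$, the inputs $(x_0,x_1)$ and $(y_0,y_1)$ are normalized, and we use the names from Figure~\ref{fig:code}. Everything is symmetric in $x$ and $y$, so we assume $|x_0|\ge|y_0|$. The analysis splits according to whether the sum $x_0+y_0$ is exact.

\begin{lemma} \label{lem:exact}
    Suppose $s_1=0$. Then \textsf{madd} and \textsf{oadd} both compute $(a_0,a_1)=\TwoSum(s_0,t_0)$ and $c=a_1\oplus t_1$. Moreover:
    \begin{enumerate}
        \item[(a)] If $t_0\ne0$, then $s_0,a_0,a_1\in\ulp(t_0)\Z$. If $a_1\ne0$, then $|t_1|\le\frac12|a_1|$.
        \item[(b)] $|S-(a_0+c)|\le\frac{u^2}{1+u^2}|S|$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    (a) We first show $s_0\in\ulp(t_0)\Z$. This is clear if $|s_0|\ge|t_0|$. Otherwise $|x_0+y_0|<|t_0|\le\ulp(x_0)$, which forces $|y_0|\ge\frac12\ufp(x_0)$. Then $s_0$ is a multiple of $\frac12\ulp(x_0)$, and $\ulp(t_0)\le2u\ulp(x_0)\le\frac12\ulp(x_0)$. Now (F2) applies to $a_0$ and $a_1$. If $a_1\ne0$, then $t_0\ne0$ and $|t_1|\le\frac12\ulp(t_0)\le\frac12|a_1|$.

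    (b) We have $S=a_0+a_1+t_1$, so the only error is the rounding of $a_1+t_1$. It vanishes if $a_1=0$. Otherwise, change sign and scale so that $1\le a_0<2$. If $|a_1|<u$, then (a) gives $|a_1|\le u-\ulp(t_0)$, so $|a_1+t_1|<u$. The error is at most $\frac12u^2$, and $S\ge1-u$. If $|a_1|=u$, then the error is at most $u^2$. In that case either $a_1=u$, or $a_1=-u$ and $a_0\ge1+4u$ by (F4). Either way, $S\ge1+\frac12u$. \qed
\end{proof}

When $s_1\ne0$, we always change sign and scale so that $1\le s_0<2$.

\begin{lemma} \label{lem:inexact}
    Suppose $s_1\ne0$ and $1\le s_0<2$.
    \begin{enumerate}
        \item[(a)] $|s_1|\le u$, $|t_0|\le\frac52u$, $|t_1|\le2u^2$, and $S\ge1-3u$.
        \item[(b)] If $S\le1+2u$, then $|t_0|\le\frac32u$.
        \item[(c)] In \textsf{oadd}, put $\tau\coloneqq v_1+t_1$, so that $S=a_0+a_1+\tau$. Then $\frac12<a_0<4$, and with $A\coloneqq\max(1,\ufp(a_0))$ we have
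        \[
            |\tau|,|w|\le4u^2,\qquad |\tau-w|\le2u^3,\qquad |a_1|\le Au,\qquad S\ge A(1-3u).
        \]
    \end{enumerate}
\end{lemma}
\begin{proof}
    If $|y_0|\ge1$, then $x_0+y_0$ would be a multiple of $2u$ in $(0,2)$, and hence exact. So $|y_0|\le1-u$ and $0<x_0<3$. This gives $|y_1|\le\frac12u$ and $|x_1|\le2u$. Together with $x_0+y_0\ge1-\frac12u$, these bounds prove (a).

    For (b), the claim is clear if $x_0<2$, since then $|x_1|\le u$. If $x_0>2$, then $x_0\ge2+4u$ and $S\ge1+\frac52u$, contrary to assumption. If $x_0=2$, then $x_1\ge-u$ and $x_0+y_0\ge1+u$. Hence $-\frac32u\le x_1+y_1=S-(x_0+y_0)\le u$.

    For (c), we have $|v_0|\le\frac72u$ and $|v_1|\le2u^2$. The bounds on $a_0$, $a_1$, $\tau$, and $w$ follow. If $A=2$, then $S\ge2-u-4u^2$. If $A=1$, use (a). \qed
\end{proof}

These lemmas also show that the two gates on the top wire of \textsf{oadd} can be implemented by $\FastTwoSum$. If $s_1\ne0$, then $|v_0|<s_0$ and $|c|<a_0$. If $s_1=0$, then Lemma~\ref{lem:exact}(a) covers the first of these gates. It also covers the second, since either $|c|<|a_0|$ or $c=t_1$.

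\section{Results} \label{sec:Results}

Our main results on networks are the following four theorems. Table~\ref{tab:summary} summarizes the two-term case.

\begin{theorem} \label{thm:oadd}
    For $p\ge5$, the worst-case error of \textsf{oadd} is exactly $u^2/(1+u^2)$. No two-term adder has a smaller worst-case error.
\end{theorem}

\begin{theorem} \label{thm:madd}
    For $p\ge5$, the worst-case error of \textsf{madd} lies between $(1-2u)\frac32u^2$ and $(1+4u)\frac32u^2$.
\end{theorem}

\begin{theorem} \label{thm:minimal}
    Let $p\ge5$. A two-term adder with at most six gates, or with depth at most four, has worst-case error at least $(1-2u)\frac32u^2$. A two-term adder with at most five gates has worst-case error greater than $u/6$.
\end{theorem}

\begin{theorem} \label{thm:nterm}
    For all $p\ge2$ and $n\ge2$, the least worst-case error of an $n$-term adder is exactly $u^n/(1+u^n)$. It is attained by a network of size $2(2n-1)^2$ and depth less than $22n$ that does not depend on $p$.
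\end{theorem}

\begin{table}[t]
    \centering
    \setlength\tabcolsep{4pt}
    \renewcommand{\arraystretch}{1.2}
    \begin{tabular}{|c||c|c|c|c|c|} \hline
        Algorithm & Size & Depth & Operations & Worst-case error & Optimal among \\\hline\hline
        \textsf{ddadd} & 6 & 5 & 20 & $3u^2+O(u^3)$ & --- \\\hline
        \textsf{madd} & 6 & 4 & 20 & $\frac32u^2+O(u^3)$ & six-gate FPANs \\\hline
        \textsf{oadd} & 7 & 5 & 26 & $u^2/(1+u^2)$ & all FPANs \\\hline
        \textsf{xadd} & --- & --- & 36 & $\frac12u^2+O(u^3)$ & all methods \\\hline
    \end{tabular} \\[\baselineskip]
    \caption{Double-double addition algorithms. The first row is from~\cite{Joldes2017,Muller2022}, and \textsf{xadd} is defined in Section~\ref{sec:Beyond}. Operation counts use $\FastTwoSum$ for the gates that compute $(a_0,a_1)$ and $(z_0,z_1)$. Optimality refers to the leading constant, except for \textsf{oadd}, where it is exact.}
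    \label{tab:summary}
\end{table}

\begin{proof}[of Theorem~\ref{thm:nterm}]
    Apply Theorem~\ref{thm:normalize} with $m=2n$ and return the first $n$ wires. Propositions~\ref{prop:barrier} and~\ref{prop:truncate} give matching bounds. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:oadd}]
    By Proposition~\ref{prop:barrier}, we only need the upper bound. By Lemma~\ref{lem:exact}, we may assume the setting of Lemma~\ref{lem:inexact}(c). The error is
    \[
        E\coloneqq S-(z_0+z_1)=a_1+\tau-c=(\tau-w)+(a_1+w-c).
    \]
    If $|a_1+w|\le Au$, then $|E|\le\frac12Au^2+2u^3$ by (F1). Hence
    \[
        \frac{|E|}{S}\le\frac{\frac12+2u}{1-3u}\,u^2<\frac{u^2}{1+u^2}.
    \]

    Assume from now on that $|a_1+w|>Au$. Since $|a_1+w|\le2Au$, we have $|E|\le Au^2+2u^3$. Also $|a_1|>Au-4u^2>\frac12Au$. By (F4), this forces $\ufp(a_0)=A$, and it rules out $a_1<0$ when $a_0=A$. Moreover, $|a_1+\tau|$ is within $4u^2$ of $Au$. Therefore
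    \[
        |S-A(1+ku)|\le4u^2 \quad\text{for some odd integer } k\ge1 .
    \]
    If $k\ge3$, then $S\ge A(1+2u)(1+u^2)$ and $|E|\le A(1+2u)u^2$, which suffices.

    So let $k=1$. We claim that $|\tau|\le2Au^2$. This is already known if $A=2$. If $A=1$, then Lemma~\ref{lem:inexact}(b) gives $|t_0|\le\frac32u$, so $|t_1|\le u^2$ and $|v_0|\le\frac52u$. Now $v_0=(a_0-s_0)+a_1$ with $a_0-s_0\in2u\Z$, so $v_0$ is within $4u^2$ of an odd multiple of $u$. Hence $|v_0|<2u$ and $|v_1|\le u^2$, which proves the claim.

    Divide all values by $A$. Then $1\le a_0<2$, $|\tau|,|w|\le2u^2$, and $|\tau-w|\le u^3$. As $|a_1|>u-2u^2$, only two magnitudes of $a_1$ remain.
    \begin{itemize}
        \item Suppose $|a_1|=u-u^2$. Then $u<|a_1+w|\le u+u^2$, so $|c|=u$. Since $u-u^3<|a_1+\tau|\le u+u^2$, we get $|E|\le u^2$. Also $S\ge1+u-4u^2\ge1+u^2$.
        \item Suppose $|a_1|=u$. Then $a_0$ is even, and $k=1$ forces $a_0=1$ and $a_1=u$. So $w$ and $\tau$ are positive, and $S=1+u+\tau$. If $w>u^2$, then $\tau>u^2$ and $c=u+2u^2$, so $|E|<u^2$. If $w\le u^2$, then $c=u$ and $E=\tau\le u^2+u^3$, so
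        \[
            \frac{E}{S}=\frac{\tau}{1+u+\tau}\le\frac{u^2+u^3}{1+u+u^2+u^3}=\frac{u^2}{1+u^2}.
        \]
    \end{itemize}
    In every case, $|E|\le\frac{u^2}{1+u^2}S$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:madd}]
    The lower bound is a special case of Theorem~\ref{thm:minimal}, proved below. For the upper bound, Lemma~\ref{lem:exact} lets us assume the setting of Lemma~\ref{lem:inexact}(a). The error is $\delta_b+\delta_c$, where $\delta_b\coloneqq s_1+t_1-b$ and $\delta_c\coloneqq a_1+b-c$. We have $|b|\le u+2u^2$ and $|\delta_b|\le u^2$.

    If $a_0\ge2$, then $|a_1|\le2u$, so $|\delta_c|\le2u^2$. The error is at most $3u^2$, while $S\ge2-2u-2u^2\ge2(1-3u)$.

    Now let $a_0<2$, so that $|a_1|\le u$. We first show that $|a_1+b|\le2u$. This is clear unless $|b|>u$. In that case $|t_1|>u^2$, so $2u\le|t_0|\le\frac52u$, and $t_0,a_1\in4u^2\Z$. If $|a_1|=u$, then $a_0\ge1$, and $t_0=(a_0-s_0)+a_1$ would be an odd multiple of $u$, which it is not. So $|a_1|\le u-4u^2$, and the claim follows. Hence $|\delta_c|\le u^2$.

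    If $|\delta_b|\le\frac12u^2$, then the error is at most $\frac32u^2$. Otherwise, (F1) gives $|b|\ge u$. Also $|t_1|\ge|\delta_b|>\frac12u^2$, which gives $|t_0|\ge u$. So $b$, $t_0$, and $a_1$ all lie in $2u^2\Z$. By (F2), $\delta_c=0$, and the error is at most $u^2$.

    In all cases, the relative error is at most $\frac32u^2/(1-3u)\le(1+4u)\frac32u^2$. \qed
\end{proof}

\subsection{Smaller Networks} \label{sec:Smaller}

To prove Theorem~\ref{thm:minimal}, we run an unknown network on a test input with heavy cancellation. The run reveals almost all of its wiring, and two further inputs defeat the few candidates that remain. A gate is \textit{idle} in a run if it only permutes its inputs, and \textit{active} otherwise. A \textit{segment} is an input of the network or an output of a gate.

\begin{proof}[of Theorem~\ref{thm:minimal}]
    Since $u/6>\frac32u^2$, it suffices to consider an adder with worst-case error at most $u/6$.

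    \smallskip\noindent\textit{Step 1: The test run.} Let $x_0\coloneqq2^{p-1}+2$ and $y_0\coloneqq-(2^{p-1}+1)$. Let $x_1$ and $y_1$ be
    \[
        \alpha\coloneqq\tfrac18+\tfrac34u \qquad\text{and}\qquad \beta\coloneqq\tfrac14+\tfrac12u
    \]
    in an order to be chosen. Both $x_0$ and $y_0$ dominate every number of magnitude below $\frac12$. They therefore stay unchanged until they meet in a gate $K$, which returns $(s_0,s_1)=(1,0)$. The gate $K$ must exist, as the absolute error would otherwise exceed $\frac14$.

    The first active gate other than $K$ combines two of the values $1,\alpha,\beta$. Up to that gate, $x_1$ and $y_1$ follow the same routes in both orders. We choose the order so that this gate does not combine $1$ with $\beta$.

    \begin{table}[t]
        \centering
        \setlength\tabcolsep{6pt}
        \renewcommand{\arraystretch}{1.25}
        \begin{tabular}{|c|l|l|} \hline
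            State & Nonzero values & Active gates \\\hline\hline
            $\sigma_0$ & $1,\ \alpha,\ \beta$ & $(\alpha,\beta)\to\sigma_1$; \quad $(1,\alpha)\to\sigma_5$ \\\hline
            $\sigma_1$ & $1,\ \frac38+u,\ \frac14u$ & $(1,\frac38+u)\to\sigma_2$ \\\hline
            $\sigma_2$ & $\frac{11}8,\ u,\ \frac14u$ & $(u,\frac14u)\to\sigma_3$ \\\hline
            $\sigma_3$ & $\frac{11}8,\ \frac54u$ & $(\frac{11}8,\frac54u)\to\sigma_4$ \\\hline
            $\sigma_4$ & $\frac{11}8+2u,\ -\frac34u$ & none \\\hline
            $\sigma_5$ & $\frac98,\ \beta,\ \frac34u$ & $(\frac98,\beta)\to\sigma_6$; \quad $(\beta,\frac34u)\to\sigma_7$ \\\hline
            $\sigma_6$ & $\frac{11}8,\ \frac34u,\ \frac12u$ & $(\frac34u,\frac12u)\to\sigma_3$ \\\hline
            $\sigma_7$ & $\frac98,\ \frac14+u,\ \frac14u$ & $(\frac98,\frac14+u)\to\sigma_2$ \\\hline
        \end{tabular} \\[\baselineskip]
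        \caption{All states of the test run. Before gate $K$, the entry $1$ stands for the pair $x_0,y_0$. Apart from $K$ and the excluded gate $(1,\beta)$, every gate not listed is idle.}
        \label{tab:states}
    \end{table}

    Table~\ref{tab:states} lists all the ways the run can continue. To check it, note that floating-point numbers have spacing $\frac12u$ in $[\frac14,\frac12)$ and $2u$ in $[1,2)$, and that $\frac14+u$, $\frac38+u$, and $\frac{11}8$ are even for $p\ge5$. In any state except $\sigma_4$, a normalized pair of outputs misses the sum $S=\frac{11}8+\frac54u$ by at least $\frac14u>\frac16uS$. So the run ends in $\sigma_4$ and returns its two nonzero values. It follows one of three paths:
    \[
        \text{I: } \sigma_0\sigma_1\sigma_2\sigma_3\sigma_4, \qquad
        \text{II: } \sigma_0\sigma_5\sigma_6\sigma_3\sigma_4, \qquad
        \text{III: } \sigma_0\sigma_5\sigma_7\sigma_2\sigma_3\sigma_4 .
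    \]
    In particular, there are at least four active gates besides $K$.

    The segment $s_1$ carries zero, so it is not returned. Suppose it is discarded without entering a gate. On the input $x=(1,0)$, $y=(u,0)$, the values $x_0$ and $y_0$ reach $K$ by the same routes as in the test run. Then $s_1=u$ is lost, and the relative error is at least $u/(1+u)>u/6$. So $s_1$ enters a gate $Z$, which is idle in the test run. The network thus has at least six gates, which proves the second claim of the theorem.

    \smallskip\noindent\textit{Step 2: Two hard inputs.} Put $\xi\coloneqq\frac12u+u^2$ and $\eta\coloneqq\frac12u^2(1-u)$, and define
    \begin{align*}
        W_1&:\quad x=(1,\ \xi), & y&=(u,\ \eta), \\
        W_2&:\quad x=(2,\ 2u-2u^2), & y&=(-1+u,\ 0).
    \end{align*}
    The \textit{mirror} of an input exchanges $x$ and $y$. On both inputs, $\TwoSum(x_0,y_0)=(1,u)$. The number $1$ dominates each of $u$, $\xi$, and $\eta$, and each of $u$, $\xi$, and $\frac32u$ dominates $\eta$. Also $\xi\oplus u=\frac32u$. Hence adding $u,\xi,\eta$ with two roundings gives $\frac32u$ in any order. If a network returns the sum $1+\frac32u$ on $W_1$, its relative error is
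    \begin{equation} \label{eq:W1}
        \frac{u^2+\eta}{1+\frac32u+u^2+\eta}\ge(1-2u)\tfrac32u^2 .
    \end{equation}
    If it returns the sum $1+\xi$, its error is larger still.

    \smallskip\noindent\textit{Step 3: Six gates.} With exactly six gates, the run follows path I or II, and $Z$ is its only idle gate. An active gate has no zero input. So every segment that carries zero in the test run is discarded, unless it enters $Z$. In particular, the error output of $Z$ is discarded, and $Z$ just replaces some segment $v$ by $v\oplus s_1$. Up to exchanging $x$ and $y$, the other five gates are $K$ followed by one of
    \begin{align*}
        \text{I: }\ &(t_0,t_1)\coloneqq\TwoSum(x_1,y_1), & (a_0,a_1)&\coloneqq\TwoSum(s_0,t_0), \\
        \text{II: }\ &(t_0,t_1)\coloneqq\TwoSum(s_0,x_1), & (a_0,a_1)&\coloneqq\TwoSum(t_0,y_1),
    \end{align*}
    and then by $c\coloneqq a_1\oplus t_1$ and $(z_0,z_1)\coloneqq\TwoSum(a_0,c)$. If $Z$ is omitted, then on $W_1$ both types have $\{a_1,t_1\}=\{\xi,\eta\}$ and $c=z_1=\xi$. We go through the choices of $v$.
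    \begin{itemize}
        \item If $v$ is $s_0$, $a_0$, $z_0$, the discarded error of $c$, or $t_0$ in type II, then $Z$ has no effect on the output for $W_1$. The returned sum is $1+\xi$.
        \item If $v$ is $t_1$, $a_1$, $c$, or $z_1$, then on $W_1$ the values $u,\xi,\eta$ are added with two roundings. The returned sum is $1+\frac32u$.
        \item If $v$ is $x_1$ or $y_1$ in type II, use $W_1$ or its mirror so that $v$ carries $\eta$. Then $Z$ replaces $\eta$ by $u$, so $\{a_1,t_1\}=\{\xi,u\}$. The returned sum is $1+\frac32u$.
        \item If $v$ is $x_1$, $y_1$, or $t_0$ in type I, use $W_2$ or its mirror so that $v$ carries $2u-2u^2$. Then $Z$ rounds $3u-2u^2$ to $3u$, and nothing else is lost. The relative error exceeds $2u^2/(1+3u)\ge\frac32u^2$.
    \end{itemize}
    With \eqref{eq:W1}, this proves the bound for six gates.

    \smallskip\noindent\textit{Step 4: Depth four.} On paths II and III, each active gate uses a value produced by the one before it, starting from $K$. These paths need depth at least five. On path I, the second gate uses values produced by $K$ and by the first gate, and each later gate uses a value produced by its predecessor. So depth four fixes the following schedule.

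    Layer 1 consists of $K$ and $(t_0,t_1)\coloneqq\TwoSum(x_1,y_1)$. Layer 2 contains $(a_0,a_1)\coloneqq\TwoSum(s_0,t_0)$. Its only other possible gate is $(b,e)\coloneqq\TwoSum(s_1,t_1)$. If that gate is absent, put $(b,e)\coloneqq(t_1,s_1)$. Layer 3 computes $c\coloneqq a_1\oplus b$, and its only other possible gate replaces $a_0$ by $a_0\oplus e$. Layer 4 returns $\TwoSum(a_0,c)$.

    On $W_1$, we have $a_0=1$, $a_1=\xi$, and $\{b,e\}=\{u,\eta\}$. Hence $a_0\oplus e=1$, and the returned sum is $1+\frac32u$ or $1+\xi$. Again \eqref{eq:W1} applies. \qed
\end{proof}

\subsection{Beyond Accumulation Networks} \label{sec:Beyond}

Proposition~\ref{prop:barrier} is a limitation of $\TwoSum$ gates. The number $1+u+u^2$ equals the double-double $(1+2u,\,-u+u^2)$, but no gate can get there from $(1,u,u^2)$. Figure~\ref{fig:xadd} shows a way around this that still uses only additions and subtractions.

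The idea is that the rounding interval of a floating-point number $c$ is symmetric unless $|c|$ is a power of two. Reflecting the rounding error $d$ and computing $c\ominus d$ therefore detects the harmful case without a branch.

\begin{figure}[t]
    \centering
    \begin{minipage}{8.6cm}
        \begin{algorithm}[H]
            \caption{\textsf{xadd}}
            compute $a_0$, $a_1$, and $w$ as in \textsf{oadd} \\
            $(c,d)\coloneqq\TwoSum(a_1,w)$ \\
            $g\coloneqq c\ominus(c\ominus d)$ \\
            $z_0\coloneqq a_0\oplus(c\oplus(g\oplus g))$ \\
            $r\coloneqq c\ominus(z_0\ominus a_0)$ \\
            $z_1\coloneqq r\oplus d$
        \end{algorithm}
    \end{minipage}
    \caption{Branch-free double-double addition with error $\frac12u^2+O(u^3)$.}
    \label{fig:xadd}
\end{figure}

\begin{theorem} \label{thm:xadd}
    Let $p\ge5$. On normalized inputs, \textsf{xadd} returns a normalized pair with relative error at most $(1+8u)\frac12u^2$. Every method that returns two floating-point numbers has worst-case error at least $(1-u)\frac12u^2$.
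\end{theorem}
\begin{proof}
    First suppose $s_1=a_1=0$. Then $c=t_1$ and $d=g=0$, so the algorithm performs $\FastTwoSum(a_0,t_1)$. By Lemma~\ref{lem:exact}(a) and (F5), the output is normalized and exact. In all other cases $a_0\ne0$, and we claim that $z_0\succ z_1$ and
    \begin{equation} \label{eq:xadd}
        |(a_0+c+d)-(z_0+z_1)|\le\tfrac12u^2\ufp(a_0).
    \end{equation}
    This is clear if $c=0$. Otherwise, let $h\le u\ufp(a_0)$ be the half-gap of $a_0$ in the direction of $c$. Then $|c|\le\frac32h$. Indeed, if $s_1=0$, then $|w|\le\frac12|a_1|$ by Lemma~\ref{lem:exact}(a). If $s_1\ne0$, then in the scaling of Lemma~\ref{lem:inexact} we have $h\ge\frac12u$ and $|w|\le4u^2\le\frac12h$.

    To prove the claim, we may assume $c>0$ by symmetry. Since $c\succ d$, (F4) shows that $c\succ-d$, and hence $g=0$, with one exception. If $c$ is a power of two and $d>\frac12uc$, then $g=uc$. There are four cases.
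    \begin{enumerate}
        \item If $c<h$, then $c+2g<h$, because $g\ne0$ implies $c\le\frac12h$. So $z_0=a_0$ and $z_1=c\oplus d=c$. The error is $|d|\le\frac12uh$.
        \item If $c>h$, then $c\ge h+2uh$, $g=0$, and $|d|\le uh$. So $z_0=a_0+2h$ and $r=c-2h$. Thus $-h+uh\le r+d<0$, which gives $-h<z_1<0$ with error at most $\frac12uh$.
        \item If $c=h$ and $d>\frac12uh$, then $c+2g=h+2uh$. So $z_0=a_0+2h$, $r=-h$, and $z_1=-h+uh$. The error is less than $\frac12uh$.
        \item If $c=h$ and $d\le\frac12uh$, then $g=0$ and $|d|\le\frac12uh$. So $z_0=a_0\oplus h$ is even and $z_1=r=\pm h$. The error is $|d|$.
    \end{enumerate}
    In each case $z_0\succ z_1$ by (F4), and \eqref{eq:xadd} holds.

    If $s_1=0$, then $S=a_0+c+d$ and $|S|\ge(1-\frac32u)\ufp(a_0)$. If $s_1\ne0$, then Lemma~\ref{lem:inexact}(c) bounds the total error by $\frac12Au^2+2u^3$ and gives $S\ge A(1-3u)$. The relative error is therefore at most $(\frac12+2u)u^2/(1-3u)\le(1+8u)\frac12u^2$.

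    For the lower bound, take $x=(1,\frac12u)$ and $y=(\frac12u^2,0)$. Suppose $z_0,z_1\in\F$ satisfy $|S-z_0-z_1|<\frac12u^2$. One of them, say $z_0$, has magnitude at least $\frac12$ and so lies in $u\Z$. Since $1+u\notin\F$, we have $|S-z_0|\ge\frac12u+\frac12u^2$. Then $|z_1|>\frac12u$, so $z_0+z_1\in u^2\Z$. But $S$ is at distance $\frac12u^2$ from $u^2\Z$, a contradiction. Finally, $S<1+u$. \qed
\end{proof}

\section{Related Work} \label{sec:RelatedWork}

\paragraph{Search and verification of FPANs.}
The FPAN model, its analogy with sorting networks, and \textsf{madd} are due to Zhang and Aiken~\cite{ZhangAiken2025}. Their example with error near $1.5u^2$ already gives the leading term of the lower bound in Theorem~\ref{thm:madd}, and our input $W_1$ is a variant of it. In later work~\cite{ZhangAikenSC,ZhangThesis}, they found three- and four-term adders by computer search. Those networks are much smaller than the ones given by Theorem~\ref{thm:nterm}. They also report, from exhaustive enumeration, that the size and depth of \textsf{madd} are minimal for its accuracy. The five-gate part of Theorem~\ref{thm:minimal} confirms the size claim by hand. The rest of that theorem bounds the constant achievable at size six or depth four.

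\paragraph{Correctly rounded sums.}
Graillat, Muller, and Ogita~\cite{GMO2026} compute $\RNE(S)$ for two double-word inputs. As noted in Section~\ref{sec:FPANs}, their algorithm computes the same $a_0$, $a_1$, and $w$ as \textsf{oadd}. It then tests whether $a_0+a_1$ is a midpoint and, if necessary, enlarges $a_1$ to cross it. Our \textsf{xadd} crosses midpoints in a similar way, but it needs no tests or multiplications and returns two words. Kornerup et al.~\cite{Kornerup2012} proved that, with unbounded exponents, no branch-free sequence of rounded additions returns the correctly rounded sum of three or more numbers. This is consistent with our results, because the first term of a normalized expansion need not equal $\RNE(S)$. The triple $(1,u,u^2)$ is the standard illustration and appears, for instance, in~\cite{Kouya2026}.

\paragraph{Renormalization.}
The classical algorithms for compressing an expansion use branches~\cite{Priest1991,Shewchuk1997,Boldo2017}. Yang~\cite{Yang2026} shows that repeated sweeps of $\TwoSum$ gates bring each term below one ulp of its predecessor, for expansions of at most $p$ terms. Truncating under that invariant gives an error bound of order $2^nu^n$. Kouya~\cite{Kouya2026} proposes a branch-free renormalizer and evaluates the nonoverlap of its output experimentally. Theorem~\ref{thm:normalize} guarantees the stronger invariant $z_i\succ z_{i+1}$ for arbitrary inputs, with no relation between $m$ and $p$. Its first stage is Shewchuk's, and its second stage is, to our knowledge, new.

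\section{Conclusion} \label{sec:Conclusion}

We have shown that $u^n/(1+u^n)$ is the exact limit on the accuracy of $n$-term addition by accumulation networks. For double-double addition, the trade-off between size and accuracy is now known. Five gates cannot reach order $u^2$, six gates reach the constant $\frac32$, and seven reach the optimum. The remaining factor of two can be gained without branches, but only by leaving the FPAN model.

Some questions of cost remain open. The depth of our normalizing network is optimal up to a constant factor, but we can only place the optimal size between $\Omega(m\log m)$ and $O(m^2)$. We do not know the smallest optimal adders for $n\ge3$, and we make no claim that the operation count of \textsf{xadd} is minimal. Our proofs have not been machine-checked, and we have not measured running times.

\end{document}
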